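\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\la{\langle}
\def\ra{\rangle}
\def\C{\mathbb C}
\def\F{\mathcal F}
\def\Hs{\mathcal H}
\def\T{\mathcal T}
\def\Sb{\mathcal S}
\def\E{\mathcal E}

\begin{document}

\begin{center}
{\Large\sf Bounded mapping of $D_N$ type and other quantum\\[3pt]
Calogero models to free harmonic oscillators}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{.6cm}
\noindent{\bf Abstract}
\vskip .2cm
We find the exact domain of the similarity transformation from free oscillators to the Calogero model, for every root system and all nonnegative couplings. The norm of a transformed state turns out to be equivalent to a weighted Bargmann norm with one elementary factor for each root. This leads to an explicit correction which makes the transformation bounded and boundedly invertible. For the $D_N$ model with coupling $\nu>0$, the corrected transformation gives a Riesz basis of eigenfunctions and a nonsingular metric. The uncorrected eigenfunctions never form a Riesz basis. They form a Schauder basis in some order if and only if $\nu<1/(2N-2)$. We also find the sharp growth of their spectral projections, which are uniformly bounded if and only if $\nu<1/N$.

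\section{Introduction}

The Calogero model \cite{Ca} describes confined particles with inverse square interactions, and it remains exactly solvable when these interactions are attached to any finite root system \cite{OP}. Let $R\subset\mathbb R^N$ be a root system, normalized to consist of unit vectors, with reflections $s_\alpha$, reflection group $W$ and $W$-invariant couplings $k_\alpha\geq0$. The Hamiltonian is
\beq
H=\frac12\left(-\nabla^2+\omega^2x^2\right)
+\frac12\sum_{\alpha>0}\frac{k_\alpha(k_\alpha-1)}{(\alpha\cdot x)^2}.
\label{H}
\eeq
The $D_N$ model ($N\geq2$) has positive roots $(e_i\pm e_j)/\sqrt2$, $i<j$, and a single coupling $k_\alpha=\nu$.

The $A_{N-1}$ and $B_N$ models have long been known to be related to free oscillators by a similarity transformation $\T$ \cite{So,GP,NUW}. Banerjee and Basu-Mallick \cite{BB} treated the $D_N$ model in this way. They showed that $\T$ produces a nonsingular eigenfunction $\psi_\lambda$ from each symmetrized number state whose occupation numbers $\lambda_j$ have a common parity. They also showed that the $\psi_\lambda$ are orthogonal for the metric $\Theta=(\T\T^\dagger)^{-1}$, which makes their conserved quantities quasi-Hermitian in the sense of \cite{SGH}.

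These results concern one finite dimensional energy level at a time. They do not determine which infinite superpositions can be transformed, or whether a state can be expanded in the $\psi_\lambda$. Such properties can fail for quasi-Hermitian operators, as the imaginary cubic oscillator shows \cite{SK,KSTV}. The equality of the spectra does not settle them, and neither do the orthogonal eigenbases built from Jack polynomials \cite{BF}, which consist of other functions.

It is known that $\|\T p\|^2$ equals the Dunkl pairing of $p$ with itself \cite{Du,Ro}, and that this pairing defines a Fock space whose reproducing kernel is the Dunkl kernel \cite{BO,Sol}. The problem is thus to compare this space with the ordinary Fock space. In rank one Stirling's formula suffices. In type $A$ with coupling $\frac12$, $1$ or $2$, the pairing of symmetric polynomials is a Gaussian matrix average, whose eigenvalue densities are given in \cite{XCR}. For general $R$, the Dunkl kernel has been bounded for real arguments \cite{ADH} and for a fixed regular spectral parameter \cite{La}. We are not aware of a sharp comparison of the two norms for general $R$ and $k$ in the literature.

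In this article we make that comparison and obtain three results.
\begin{itemize}
\item[(A)] For every $R$ and $k\geq0$, the quantity $\|\T p\|^2$ is bounded above and below by constant multiples of the Bargmann integral of $|p|^2$ with the extra weight
\beq
\Omega(z)=\prod_{\alpha>0}\left(1+|\alpha\cdot z|^2\right)^{k_\alpha}.
\label{Om}
\eeq
\item[(B)] Let $n_\alpha=(\alpha\cdot a^\dagger)(\alpha\cdot a)$ count the oscillator quanta along $\alpha$, and put $\ell(m)=\sum_{j=1}^m1/j$. For every $R$ and $k\geq0$,
\beq
\Sb=\T\,e^{-K/2},\qquad K=\sum_{\alpha>0}k_\alpha\,\ell(n_\alpha),
\label{S}
\eeq
is a bounded similarity transformation with bounded inverse from the $W$-invariant oscillator states onto the Calogero Hilbert space.
\item[(C)] For the $D_N$ model with $\nu>0$, the normalized $\psi_\lambda$ never form a Riesz basis. They form a Schauder basis in some order exactly when $\nu<1/(2N-2)$. Their spectral projections are uniformly bounded exactly when $\nu<1/N$, and otherwise grow as in Eq.(\ref{growth}).
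\end{itemize}
Sec.2 is devoted to (A) and the domain of $\T$. In Sec.3 we derive (B), construct the corrected eigenfunctions and prove (C). Sec.4 contains some final remarks.

\section{Domain of the similarity transformation}

We rescale $x$ so that $\omega=\frac12$ and put $\gamma=\sum_{\alpha>0}k_\alpha$. The letters $c,C$ denote positive constants depending only on $N$, $R$ and $k$, and $X\asymp Y$ means $cY\leq X\leq CY$. The product $z\cdot y$ is bilinear, whereas scalar products are antilinear in the first argument.

The oscillator state $p(a^\dagger)|0\ra$ is identified with the polynomial $p$ in the Bargmann space $\F$ of entire functions, where
\[
\|f\|^2=\int_{\C^N}|f|^2d\mu,\qquad d\mu=\pi^{-N}e^{-|z|^2}d^{2N}z .
\]
For a weight $w$ we write $\|f\|_w^2=\int|f|^2w\,d\mu$. Let $\F_\Omega$ be the space of entire functions with $\|f\|_\Omega<\infty$. Since $\Omega(e^{i\theta}z)=\Omega(z)$, homogeneous parts of different degrees are orthogonal in $\F_\Omega$, and polynomials are dense. A superscript $W$ denotes invariant elements. The Calogero Hilbert space is $\Hs=L^2(\mathbb R^N)^W$.

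Let $\psi_0\propto e^{-x^2/4}\prod_{\alpha>0}|\alpha\cdot x|^{k_\alpha}$ be the normalized ground state. On invariant polynomials the transformation of \cite{NUW,BB} reads, up to a constant factor,
\beq
\T p=\psi_0\,e^{-O_L/2}p,\qquad
O_L=\nabla^2+2\sum_{\alpha>0}k_\alpha\frac{\alpha\cdot\nabla}{\alpha\cdot x}.
\eeq
It satisfies
\beq
H\T=\T H_0,\qquad H_0=\omega\Big(\sum_ja_j^\dagger a_j+\frac N2+\gamma\Big).
\label{int}
\eeq
We use three known facts about the commuting Dunkl operators
\[
D_j=\partial_j+\sum_{\alpha>0}k_\alpha\frac{\alpha_j}{\alpha\cdot x}(1-s_\alpha).
\]
\begin{itemize}
\item[(i)] The pairing $[p,q]=(\bar p(D)q)(0)$ is a scalar product on polynomials, for which different degrees are orthogonal. For invariant $p$ one has $\|\T p\|^2=[p,p]$ \cite{Du,Ro}.
\item[(ii)] The completion for this scalar product is a space of entire functions in which $f(y)=[\E_y,f]$, with $\E_y(z)=\E(z,\bar y)$. Here $\E$ is the Dunkl kernel, the entire solution of $D_j\E(\cdot,y)=y_j\E(\cdot,y)$ with $\E(0,y)=1$ \cite{BO,Sol}.
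\item[(iii)] The products of $\psi_0$ with invariant polynomials are dense in $\Hs$ \cite{Ro}.
\end{itemize}
We take $H$ to be the closure of (\ref{H}) on these products, which is self-adjoint by (i), (iii) and (\ref{int}). Our aim is to show that $[p,p]\asymp\|p\|_\Omega^2$.

Put $\varrho(z,y)=\min_{g\in W}|gz-y|$. The function $\log(1+t^2)$ has slope at most one and $\Omega$ is invariant, so
\beq
|\log\Omega(z)-\log\Omega(y)|\leq\gamma\,\varrho(z,y).
\label{lip}
\eeq
By the Schur test, any kernel dominated by $Ce^{\gamma\varrho-c\varrho^2}$ defines a bounded operator on $L^2(\C^N,d^{2N}z)$. For example, consider the Bargmann projection $(\mathcal Pf)(z)=\int e^{z\cdot\bar y}f(y)\,d\mu(y)$. It is bounded for the norm $\|\cdot\|_\Omega$, because
\beq
|e^{z\cdot\bar y}|\,e^{-(|z|^2+|y|^2)/2}=e^{-|z-y|^2/2}.
\label{gauss}
\eeq

We shall write $\E$ as a matrix element of a positive operator $B$ in a larger space. An upper bound on the matrix elements of $B$ will give one half of the norm comparison, and an upper bound on those of $B^{-1}$ will give the other. For $0<t\leq1$ let
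\[
\mathcal G_t=\bigoplus_{n\geq0}L^2\big(\{0<t_1<\dots<t_n<t\};(\C^N)^{\otimes n}\big).
\]
A piecewise constant path $h:(0,1]\to\C^N$ defines the vector $e(h)$ with components $h(t_1)\otimes\dots\otimes h(t_n)$. These vectors satisfy $\la e(h),e(h')\ra=\exp\int_0^t\la h,h'\ra\,ds$.

The element $L=\sum_{\alpha>0}k_\alpha(1-s_\alpha)$ is central in the group algebra, and $0\leq L\leq2\gamma$ in every unitary representation. Let $L_m$ denote $L$ acting through the diagonal action of $W$ on the first $m$ tensor factors. By centrality, the $L_m$ commute with each other and with the action of $W$ on all factors. Hence multiplication by
\beq
B_t=\prod_{m=1}^n\Big(\frac{t_m}{t_{m+1}}\Big)^{L_m},\qquad t_{n+1}=t,
\label{B}
\eeq
is a positive injective contraction of $\mathcal G_t$ commuting with $W$. We write $B=B_1$.

The inverse of $B$ is large when some $t_m$ is small, so we apply it only to paths which are symmetric at early times. Fix $z$ and put $\delta_g=|gz-z|$. Let $W_t$ be the subgroup generated by those $g$ for which $t\delta_g^2\leq1$. It decreases as $t$ increases. We have $\delta_{gg'}\leq\delta_g+\delta_{g'}$, and every element of $W_t$ is a product of at most $|W|$ generators. Therefore
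\beq
t\delta_g^2\leq|W|^2\quad(g\in W_t),\qquad\quad t\delta_g^2>1\quad(g\notin W_t).
\label{Wt}
\eeq
Define
\[
h_z(t)=\frac1{|W_t|}\sum_{g\in W_t}gz\quad(t\leq\tfrac12),\qquad
h_z(t)=z+2\int_0^{1/2}\big(z-h_z(s)\big)ds\quad(t>\tfrac12).
\]
For $t\leq\frac12$ we have $|h_z(t)-z|^2\leq\sum_{g\in W_t}\delta_g^2$, and by (\ref{Wt}) the integral of this sum is at most $|W|^3$. Consequently
\beq
\int_0^1h_z\,dt=z,\qquad
\int_0^1|h_z|^2dt-|z|^2=\int_0^1|h_z-z|^2dt\leq C.
\label{path}
\eeq
Note also that $h_{gz}=gh_z$. For $t<\tau=(2+4|z|^2)^{-1}$ the vector $h_z(t)$ is fixed by all of $W$, so the factors in (\ref{B}) with $t_m<\tau$ act trivially on $e(h_z)$. It follows that
\beq
\|B_t^{-1}e(h_z)\|\leq\tau^{-2\gamma}\|e(h_z)\|\leq C(1+|z|)^{4\gamma}e^{|z|^2/2}.
\label{dom}
\eeq

We now treat two cases together. In the first, $\epsilon=1$ and the paths are constant, $h=z$ and $h'=y$. In the second, $\epsilon=-1$, $h=h_z$ and $h'=h_y$. Let $\Phi(t)\in\C^W$ have the components
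\[
\Phi_g(t)=\la e(gh),B_t^\epsilon\,e(h')\ra_{\mathcal G_t}.
\]
Let $L$ act on $\C^W$ through $(s_\alpha\Phi)_g=\Phi_{s_\alpha g}$, and let $A(t)$ be the diagonal matrix with entries $\la gh(t),h'(t)\ra$. On the $n$-th summand, $B_t=(t_n/t)^{L_n}(B_{t_n}\otimes1)$. Integrating over $s=t_n$ last, we obtain
\beq
\Phi(t)=\mathbf 1+\int_0^t(s/t)^{\epsilon L}A(s)\Phi(s)\,ds,\qquad\text{hence}\qquad
\dot\Phi=A\Phi-\frac\epsilon tL\Phi .
\label{ode}
\eeq
Here $\mathbf 1$ has all components equal to one. In the second case $A(s)\Phi(s)$ is proportional to $\mathbf 1$ for small $s$, so the integrand has no singularity.

In the first case $\Phi$ is a power series $\sum t^n\Phi^{(n)}$, determined by $\Phi^{(0)}=\mathbf 1$ and $(n+L)\Phi^{(n)}=A\Phi^{(n-1)}$. Since $\sum_jx_jD_j=x\cdot\nabla+L$, the functions $\E(tg\bar z,y)$ obey the same recursion. Thus
\beq
\E(\bar z,y)=\la e(z),B\,e(y)\ra .
\label{EB}
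\eeq
For constant paths the system (\ref{ode}) is well known. Its use for norm estimates goes back to de Jeu \cite{dJ,RdJ}, and its time-ordered expansion is discussed in \cite{JJLW}. The additional ingredient here is the second case.

Let us estimate the Euclidean norm $|\Phi|$. Replacing $y$ by another point of its orbit only permutes the components of $\Phi$, so we may assume $|z-y|=\varrho(z,y)\equiv\varrho$. Then $\delta_g\leq2|gz-y|$, which gives $|gz-y|^2\geq\frac12\varrho^2+\frac18\delta_g^2$. With $\eta=|h-z|^2+|h'-y|^2$ we also have $|gz-y|^2\leq2|gh-h'|^2+4\eta$. Combining these,
\beq
{\rm Re}\,\la gh,h'\ra\leq\tfrac12\left(|h|^2+|h'|^2\right)+\eta
-\tfrac18\varrho^2-\tfrac1{32}\delta_g^2 .
\label{Aest}
\eeq

To estimate the term containing $L$, put $\gamma_t=\sum_{\alpha>0,\,s_\alpha\notin W_t}k_\alpha$. Write $\Phi=\Phi'+\Phi''$, with $\Phi'$ supported on $W_t$ and $\Phi''$ on its complement. If $s_\alpha\notin W_t$, the sets $s_\alpha W_t$ and $W_t$ are disjoint. Therefore
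\beq
\la\Phi',(L-\gamma_t)\Phi'\ra=\sum_{\alpha>0,\,s_\alpha\in W_t}k_\alpha\la\Phi',(1-s_\alpha)\Phi'\ra\geq0 .
\label{block}
\eeq
For $\epsilon=1$ this is the sign that we need. For $\epsilon=-1$ and $t\leq\frac12$, the group $W_t$ fixes $h_z(s)$ for all $s\leq t$. Then $\Phi$ is constant on $W_t$, and (\ref{block}) vanishes. For $t>\frac12$ it is at most $2\gamma|\Phi|^2\leq4\gamma t|\Phi|^2$.

The other terms of $\la\Phi,(L-\gamma_t)\Phi\ra$ have total modulus at most $4\gamma|\Phi|\sum_{g\notin W_t}|\Phi_g|$. The inequality $2ab\leq a^2+b^2$ now yields, in both cases,
\beq
-\frac\epsilon t\la\Phi,L\Phi\ra\leq\frac1{32}\sum_g\delta_g^2|\Phi_g|^2
+\Big(-\frac{\epsilon\gamma_t}t+4\gamma+\sum_{g\notin W_t}\frac{128\gamma^2}{t^2\delta_g^2}\Big)|\Phi|^2 .
\label{Lest}
\eeq
When (\ref{Aest}) and (\ref{Lest}) are inserted in $\frac12\frac d{dt}|\Phi|^2={\rm Re}\la\Phi,\dot\Phi\ra$, the terms $\delta_g^2|\Phi_g|^2$ cancel. Moreover, (\ref{Wt}) and $\delta_{s_\alpha}=2|\alpha\cdot z|$ imply
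\[
\int_0^1\sum_{g\notin W_t}\frac{dt}{t^2\delta_g^2}\leq|W|,\qquad
\Big|\int_0^1\gamma_t\,\frac{dt}t-\log\Omega(z)\Big|\leq C .
\]
Gronwall's inequality and (\ref{path}) therefore give, for all $z,y\in\C^N$,
\beq
|\la e(h),B^\epsilon e(h')\ra|\leq C\,\Omega(z)^{-\epsilon}
\exp\Big(\tfrac12|z|^2+\tfrac12|y|^2-\tfrac18\varrho(z,y)^2\Big).
\label{key}
\eeq
For $\epsilon=1$ and real arguments, a bound of this form follows from the heat kernel estimates of \cite{ADH}.

We can now compare the norms. Let $p$ be any polynomial. For a bounded function $\phi$ of compact support, put $f=\int\phi(y)\Omega(y)^{1/2}\E_y\,d\mu(y)$. Then
\[
[f,f]=\iint\overline{\phi(z)}\phi(y)\sqrt{\Omega(z)\Omega(y)}\,\E(z,\bar y)\,d\mu(z)d\mu(y)
\leq C\int|\phi|^2d\mu ,
\]
by (\ref{EB}), (\ref{key}), (\ref{lip}) and the Schur test. Since $[f,p]=\int\bar\phi\,\Omega^{1/2}p\,d\mu$, the Cauchy--Schwarz inequality and a supremum over $\phi$ give $\|p\|_\Omega^2\leq C[p,p]$.

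For the reverse inequality, set $\xi=\int e(h_{\bar y})\,p(y)\,d\mu(y)$. By (\ref{dom}), this integral converges in the graph norm of $B^{-1}$. The first relation in (\ref{path}) gives $\la e(\bar z),\xi\ra=(\mathcal Pp)(z)=p(z)$. For a finite sum $f=\sum c_i\E_{z_i}$ we then find from (\ref{EB}) that
\[
|[f,p]|=\Big|\Big\la\sum_ic_iB^{1/2}e(\bar z_i),B^{-1/2}\xi\Big\ra\Big|
\leq[f,f]^{1/2}\,\|B^{-1/2}\xi\| .
\]
Such sums are dense by (ii). Using (\ref{key}) with $\epsilon=-1$ and the Schur test again,
\[
[p,p]\leq\iint\overline{p(z)}p(y)\,\la e(h_{\bar z}),B^{-1}e(h_{\bar y})\ra\,d\mu(z)d\mu(y)
\leq C\|p\|_\Omega^2 .
\]

Thus $[p,p]\asymp\|p\|_\Omega^2$ for all polynomials, invariant or not. Together with (i), (iii) and $\Omega\geq1$, this proves (A) in the following form. {\it The closure of $\T$ has domain exactly $\F_\Omega^W$, maps it bijectively onto $\Hs$, and satisfies}
\beq
\|\T f\|^2\asymp\int_{\C^N}|f(z)|^2\prod_{\alpha>0}\left(1+|\alpha\cdot z|^2\right)^{k_\alpha}d\mu(z).
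\label{main}
\eeq

For the $D_N$ model with $\nu>0$, we have $\Omega(z)\to\infty$ as $|z|\to\infty$. The inclusion $\F_\Omega\subset\F$ is then compact, by Montel's theorem. Hence $\T^{-1}$ and the metric $\Theta$ of \cite{BB} are compact, while $\T$ and $\Theta^{-1}$ are unbounded. In particular, $\Hs$ is not complete for the scalar product defined by $\Theta$.

\section{Construction of bases of eigenfunctions}

Eq.(\ref{main}) suggests dividing by $\Omega^{1/2}$ before applying $\T$. This has to be done by an operator which preserves entire functions and commutes with $W$ and $H_0$. Isomorphisms between weighted spaces of this kind are known from the lifting theorems of time-frequency analysis \cite{GT}, where one-parameter groups generated by the logarithm of the weight have also been used \cite{ACT}. We show directly that $e^{-K/2}$ in (\ref{S}) is such an isomorphism. It commutes with $W$ and $H_0$, and on each energy level it is the exponential of a finite matrix.

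Let $c_E$ be Euler's constant. Then $\int_0^\infty(c_E+\log t)\,t^me^{-t}dt=m!\,\ell(m)$. Taking $\alpha\cdot z$ as one of the coordinates, we see that $\ell(n_\alpha)p=\mathcal P\big((c_E+\log|\alpha\cdot z|^2)p\big)$. Hence
\[
Kp=\mathcal P\big((\log\Omega+b)\,p\big),\qquad
b(z)=\sum_{\alpha>0}k_\alpha\left[c_E-\log\left(1+|\alpha\cdot z|^{-2}\right)\right].
\]
Let $0\leq s\leq1$ and $\tilde p=|p|\,\Omega^{s/2}e^{-|z|^2/2}$. By (\ref{lip}) and (\ref{gauss}),
\[
\big|(K-\log\Omega)p\big|(z)\,\Omega(z)^{s/2}e^{-|z|^2/2}
\leq C\int e^{-|z-y|^2/4}\big(1+|b(y)|\big)\,\tilde p(y)\,d^{2N}y .
\]
The function $b$ has only logarithmic singularities, and the integrals of $b^2$ over unit balls are uniformly bounded. By Cauchy--Schwarz, the square of the right side is therefore at most $C\int e^{-|z-y|^2/4}\tilde p(y)^2d^{2N}y$. Integration over $z$ gives $\|(K-\log\Omega)p\|_{\Omega^s}\leq C\|p\|_{\Omega^s}$. For the polynomials $p_s=e^{-sK/2}p$ it follows that
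\[
\Big|\frac d{ds}\|p_s\|^2_{\Omega^s}\Big|
=\Big|{\rm Re}\int\bar p_s\,\big((\log\Omega-K)p_s\big)\,\Omega^sd\mu\Big|
\leq C\|p_s\|^2_{\Omega^s}.
\]
Integrating from $s=0$ to $s=1$, we get $\|e^{-K/2}p\|_\Omega\asymp\|p\|$. With (\ref{main}), (\ref{int}) and (iii), this proves (B): {\it the operator $\Sb=\T e^{-K/2}$ extends to a bijection from $\F^W$ onto $\Hs$ such that}
\beq
\|\Sb f\|\asymp\|f\|,\qquad H=\Sb H_0\Sb^{-1}.
\label{sim}
\eeq
The second relation includes equality of domains, because $\Sb$ maps a core of $H_0$ onto a core of $H$.

From now on we consider the $D_N$ model with $\nu>0$, for which $\gamma=\nu N(N-1)$. An orthogonal basis of $\F^W$ is given by the monomial symmetric polynomials $\varphi_\lambda$, where $\lambda_1\geq\dots\geq\lambda_N\geq0$ have a common parity. They are eigenfunctions of $P_l=\sum_j(a_j^\dagger a_j)^l$, $1\leq l\leq N$, and the joint eigenvalue determines $\lambda$. Put $n_{ij}^\pm=\frac12(a_i^\dagger\pm a_j^\dagger)(a_i\pm a_j)$ and
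\beq
\Psi_\lambda=\psi_0\,e^{-O_L/2}
\exp\Big(-\frac\nu2\sum_{i<j}\big[\ell(n^+_{ij})+\ell(n^-_{ij})\big]\Big)
\frac{\varphi_\lambda}{\|\varphi_\lambda\|}.
\label{Psi}
\eeq
These are eigenfunctions of $H$ with energies $\omega(|\lambda|+N/2+\gamma)$, where $|\lambda|=\sum\lambda_j$. By (\ref{sim}) they form a Riesz basis: they are complete, and $\|\sum c_\lambda\Psi_\lambda\|^2\asymp\sum|c_\lambda|^2$. They are orthonormal for the metric $(\Sb\Sb^\dagger)^{-1}$, which is bounded and has a bounded inverse. The conserved quantities $\Sb P_l\Sb^{-1}$ are self-adjoint for this metric.

Let us compare them with the eigenfunctions $\psi_\lambda=\T\varphi_\lambda$ of \cite{BB}. By (\ref{main}), the $\psi_\lambda$ have the same basis properties in $\Hs$ as the $\varphi_\lambda$ in $\F_\Omega^W$. Write $z_j=\sqrt{r_j}\,e^{i\theta_j}$ and $u_j=e^{2i\theta_j}$. Combining the two roots $(e_i\pm e_j)/\sqrt2$ in (\ref{Om}), we get
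\beq
\Omega=\prod_{i<j}f_{ij}^{\,\nu},\qquad f_{ij}=1+r_i+r_j+\tfrac14|r_iu_i-r_ju_j|^2 .
\label{fij}
\eeq
With $r_{ij}=\max(r_i,r_j)$ one has $|r_iu_i-r_ju_j|\geq\frac12r_{ij}|u_i-u_j|$, so that
\beq
c\,(1+r_{ij})^2\Big(\frac1{1+r_{ij}}+|u_i-u_j|^2\Big)\leq f_{ij}\leq(1+r_{ij})^2 .
\label{fest}
\eeq

We first study the projection $\Pi_\lambda$ onto $\psi_\lambda$ along all the other eigenfunctions. Its norm is controlled by the increasing function
\[
I(t)=\int\prod_{i<j}\Big(\frac1{1+t}+|u_i-u_j|^2\Big)^{-\nu}du ,
\]
where $du$ is the normalized measure on the torus. Let $F$ be a homogeneous polynomial of degree $n$ and $F_az^a$ one of its terms. Denote the angular average at fixed radii by $\la\cdot\ra_\theta$. Cauchy--Schwarz gives $|F_az^a|^2\leq\la|F|^2\Omega\ra_\theta\la\Omega^{-1}\ra_\theta$, and (\ref{fest}) gives
\[
\la\Omega\ra_\theta\la\Omega^{-1}\ra_\theta\leq CI(|z|^2)
\leq CI(n)\Big(1+\frac{|z|^2}{n+1}\Big)^{\gamma/2}.
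\]
Consequently
\[
\|F_az^a\|_\Omega^2\leq CI(n)\int|F|^2\,\Omega\,e^{|z|^2/(2n+2)}d\mu\leq CI(n)\|F\|_\Omega^2 .
\]
In the last step we rescale $z$ and use $\Omega(tz)\leq t^{2\gamma}\Omega(z)$ for $t\geq1$. This costs the bounded factor $(1-\frac1{2n+2})^{-n-N-\gamma}$. Each $\varphi_\lambda$ has at most $N!$ terms and different degrees are orthogonal, so $\|\Pi_\lambda\|^2\leq CI(|\lambda|)$.

For a lower bound take $\lambda=(m,\dots,m)$ with $m$ large, and test the projection on the invariant function $F=\mathcal P(\Omega^{-1}\varphi_\lambda)$. It satisfies $\la\varphi_\lambda,F\ra=\|\varphi_\lambda\|^2_{1/\Omega}$ and $\|F\|_\Omega\leq C\|\varphi_\lambda\|_{1/\Omega}$. Hence
\beq
\|\Pi_\lambda\|^2\geq c\,\frac{\|\varphi_\lambda\|_\Omega^2}{\|\varphi_\lambda\|^2}\cdot
\frac{\|\varphi_\lambda\|^2_{1/\Omega}}{\|\varphi_\lambda\|^2}.
\label{low}
\eeq
Under the probability measure proportional to $|\varphi_\lambda|^2d\mu$, the angles are uniform and the $r_j$ are independent gamma variables of mean and variance $m+1$. The event that $|r_j-m|\leq\sqrt m$ for all $j$ has probability at least $c$. On this event $f_{ij}\asymp m^2(m^{-1}+|u_i-u_j|^2)$. The two ratios in (\ref{low}) are thus at least $cm^\gamma$ and $cm^{-\gamma}I(m)$, which gives $\|\Pi_\lambda\|^2\geq cI(m)$.

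It remains to estimate $I(n)$ for large $n$. Put $d=N-1$ and $u_j=u_Ne^{i\vartheta_j}$ for $j\leq d$, with $\vartheta\in[-\pi,\pi]^d$. The lower bounds below follow from $I(n)\geq c\int(n^{-1}+|\vartheta|^2)^{-dN\nu/2}d\vartheta$. For the upper bounds, recall Dyson's integral \cite{FW},
\[
\int\prod_{i<j}|u_i-u_j|^{-2s}du=\frac{\Gamma(1-Ns)}{\Gamma(1-s)^N},\qquad s<\frac1N .
\]
For $0\leq s\leq\nu$, the quantity $I(n)$ is at most $(1+n)^{(\nu-s)dN/2}$ times this integral. We take $s=\nu$ if $N\nu<1$, and $s=\nu-1/\log n$ if $N\nu=1$. If $N\nu>1$, we apply the arithmetic-geometric mean inequality $\prod_{i<j}x_{ij}\leq\frac1N\sum_i\prod_{j\neq i}x_{ij}^{N/2}$ to the factors of the integrand of $I(n)$. Each term splits into $d$ single integrals of size $O(n^{(N\nu-1)/2})$. We conclude that, for $n\geq2$,
\beq
\max_{|\lambda|\leq n}\|\Pi_\lambda\|^2\asymp I(n)\asymp
\begin{cases}
1, & \nu<1/N,\\
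\log n, & \nu=1/N,\\
n^{(N-1)(N\nu-1)/2}, & \nu>1/N.
\end{cases}
\label{growth}
\eeq

Next we turn to the convergence of expansions. A complete sequence is a Schauder basis exactly when its partial sum projections are uniformly bounded. Suppose that $\nu<1/(2N-2)$, so that $\beta=\pi\nu(N-1)<\pi/2$. We use the argument of Helson and Szeg\H o \cite{HS}.

Fix all variables except $\theta_1$. Each $f_{1j}$ is a strictly positive trigonometric polynomial of degree at most one in $u_1$. It is therefore a multiple of $|1-\zeta_ju_1|^2$ for some $|\zeta_j|<1$. Thus $\Omega$ is proportional to $|G|$, where $G=\prod_{j>1}(1-\zeta_ju_1)^{2\nu}$ has only nonnegative frequencies and $|\arg G|\leq\beta$. The last inequality implies $\big||G|-G\cos\beta\big|\leq|G|\sin\beta$.

Split a polynomial as $F=F_-+F_+$, where $F_-$ contains the powers of $z_1$ up to any given exponent. Since $\int F_+\bar F_-G\,d\theta_1=0$, we obtain
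\[
\Big|\int F_+\bar F_-\,\Omega\,d\mu\Big|\leq\sin\beta\,\|F_+\|_\Omega\|F_-\|_\Omega ,
\qquad\text{hence}\qquad \|F_-\|_\Omega\leq\frac{\|F\|_\Omega}{\cos\beta}.
\]
The same holds for every variable. So the projection onto the monomials $z^a$ with $a$ in a product of intervals has norm at most $(2/\cos\beta)^N$.

Order the partitions by degree, and lexicographically within each degree. Whether the decreasing rearrangement of $a$ precedes $\lambda$ lexicographically depends only on the signs of the differences $a_i-\lambda_j$. The set of such $a$ is therefore a disjoint union of at most $(2N+1)^N$ products of intervals. Since different degrees are orthogonal, all partial sum projections are uniformly bounded. Thus {\it for $\nu<1/(2N-2)$ the $\psi_\lambda$ form a Schauder basis in this order.}

To prove the negative statements in (C), we pass to highly excited states. For $\kappa$ in a finite subset of $\mathbb Z^d$, define
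\[
\lambda(\kappa)=2\big(\kappa_1,\dots,\kappa_d,-\textstyle\sum_j\kappa_j\big)+2M\sigma+2(m,\dots,m),
\qquad\sigma=(N-1,N-3,\dots,1-N).
\]
If first the integer $M$ and then $m$ is taken large, these are distinct partitions with strictly decreasing even parts. Put $q(\vartheta)=\sum c_\kappa e^{i\kappa\cdot\vartheta}$ and $v=\prod_{i<j}|u_i-u_j|^{2\nu}$. Then
\beq
\lim_{M\to\infty}\lim_{m\to\infty}
\frac{\|\sum_\kappa c_\kappa\varphi_{\lambda(\kappa)}\|_\Omega^2}{N!\,((2m)!)^N\,m^\gamma}
=\int|q|^2v\,du .
\label{lim}
\eeq
Indeed, the sum equals $(z_1\cdots z_N)^{2m}f(r_1u_1,\dots,r_Nu_N)$, where $f(u)$ is the sum of $u^{M\sigma}q$ over all permutations of the $u_j$. This Laurent polynomial is homogeneous of degree zero. Under the gamma distribution of mean $2m+1$, the ratios $r_j/2m$ tend to one in probability, and each of their positive or negative moments stays bounded. By (\ref{fij}), the inner limit is therefore $\frac1{N!}\int|f|^2v\,du$. As $M\to\infty$, the cross terms between different permutations vanish by the Riemann--Lebesgue lemma, and (\ref{lim}) follows. We have thus arrived at a many variable version of Babenko's weighted trigonometric system \cite{Ba}.

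Fix a smooth function $\chi$, compactly supported in $(-2,2)^d$ and equal to one on $[0,1]^d$. Take $c_\kappa=\chi(\kappa/J)$, with $J$ a large even integer. Summation by parts shows that $J^{-d}|q|$ decays faster than any power of $1+J|\vartheta|$, uniformly in $J$. Since $v\leq C|\vartheta|^\gamma$,
\beq
\int|q|^2v\,du\leq CJ^{d-\gamma}.
\label{bump}
\eeq
If the normalized $\psi_\lambda$ formed a Riesz basis, (\ref{lim}) would make this integral comparable to $\sum|c_\kappa|^2\geq J^d$. Hence {\it they do not form a Riesz basis for any $\nu>0$.} It follows that no bounded positive metric with bounded inverse makes all the $\T P_l\T^{-1}$ symmetric. Such a metric would make the $\psi_\lambda$ a complete orthogonal set for an equivalent scalar product.

Finally, let $\nu\geq1/(2N-2)$ and suppose that the $\psi_\lambda$ form a Schauder basis in some order. The constants may now depend on this order. Let $Q=\{1,\dots,J\}^d$. For each $M$ and $m$, some initial segment of the order contains exactly half of the $\lambda(\kappa)$ with $\kappa\in Q$. Only finitely many $\kappa$ have $c_\kappa\neq0$, so along subsequences in (\ref{lim}) these segments select a fixed set $\Sigma$ of indices. By (\ref{bump}),
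\beq
|\Sigma\cap Q|=\tfrac12J^d,\qquad\int|q_\Sigma|^2v\,du\leq CJ^{d-\gamma},\qquad
q_\Sigma=\sum_{\kappa\in\Sigma}c_\kappa e^{i\kappa\cdot\vartheta}.
\label{half}
\eeq

In this estimate $v$ may be replaced by $v_J=\prod_{i<j}(J^{-2}+|u_i-u_j|^2)^\nu$. To see this, note that $v_J(\vartheta)\leq C(1+J|\vartheta-\vartheta'|)^\gamma v_J(\vartheta')$, with distances taken on the torus. Also, $q_\Sigma$ is unchanged by a smooth frequency cutoff at scale $J$ which equals one on $[-2J,2J]^d$. Writing this cutoff as a convolution and using Cauchy--Schwarz, we get
\[
(|q_\Sigma|^2v_J)(\vartheta)\leq C\int\frac{J^d\,(|q_\Sigma|^2v_J)(\vartheta')}{(1+J|\vartheta-\vartheta'|)^{d+1}}\,d\vartheta' .
\]
The set where some $|u_i-u_j|<\varepsilon/J$ is a union of boundedly many slabs of width $O(\varepsilon/J)$. It therefore carries at most a fraction $C\varepsilon$ of $\int|q_\Sigma|^2v_J\,du$. Fix $\varepsilon$ so that this fraction is at most $\frac12$. Outside the slabs $v_J\leq Cv$, which justifies the replacement.

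Choose $i$ with $|\vartheta_i|$ maximal, so that $|u_i-u_N|\geq c|\vartheta|$. Every other $u_j$ lies at distance at least $\frac12|u_i-u_N|$ from one of $u_i$ and $u_N$. Thus at least $N-1$ pairs are separated by $c|\vartheta|$ or more, and
\[
v_J\geq cJ^{-\gamma}(1+J|\vartheta|)^{2\nu(N-1)}\geq cJ^{1-\gamma}|\vartheta| .
\]
For an integer $h\geq1$, let $X(h)$ count the pairs $\{\kappa,\kappa+he_j\}\subset Q$, $1\leq j\leq d$, having exactly one point in $\Sigma$. Recall that $c_\kappa=1$ on $Q$. Since $\sum_hh^{-2}|e^{ih\vartheta_j}-1|^2\leq C|\vartheta|$, Parseval's identity and (\ref{half}) give
\beq
\sum_{h\geq1}\frac{X(h)}{h^2}\leq C\int|q_\Sigma|^2|\vartheta|\,du\leq CJ^{d-1}.
\label{Xup}
\eeq

We show that (\ref{Xup}) is impossible. This is a discrete form of the familiar fact that a nonconstant indicator function does not belong to the Sobolev space $H^{1/2}$. Join each point of $\Sigma\cap Q$ to each point of $Q\setminus\Sigma$ by changing the coordinates one at a time, in a fixed order. Each of these $J^{2d}/4$ paths has a step leaving $\Sigma$, and a given directed step lies on at most $J^{d-1}$ paths. Hence $\sum_{h\leq J}X(h)\geq J^{d+1}/4$.

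On the other hand, $X(h+h')\leq X(h)+X(h')$, and averaging this inequality gives $X(h)\leq\frac2h\sum_{h'\leq h}X(h')$. For integers $1\leq t\leq J$ put $Y(t)=\sum_{h<2t}X(h)$. Any $h\in[t,J]$ is a sum of at most $J/t$ integers from $[t,2t)$, so $X(h)\leq2Jt^{-2}Y(t)$. Adding the terms with $h<t$, we find $J^{d+1}/4\leq3J^2t^{-2}Y(t)$. Therefore
\[
\sum_{h\geq1}\frac{X(h)}{h^2}\geq c\sum_{t=1}^J\frac{Y(t)}{t^3}\geq cJ^{d-1}\log J ,
\]
which contradicts (\ref{Xup}) for large $J$. Thus {\it for $\nu\geq1/(2N-2)$ no ordering of the $\psi_\lambda$ is a Schauder basis.} This completes the proof of (C).

\section{Concluding remarks}

For every root system and all nonnegative couplings, the usual similarity transformation identifies the Calogero Hilbert space with the weighted oscillator space $\F_\Omega^W$, with equivalent norms. The factor $e^{-K/2}$ removes the weight and gives a bounded similarity on the whole space of invariant oscillator states.

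For the $D_N$ model, the range $\nu>\frac12$ considered in \cite{BB} lies above both thresholds in (C). The $\psi_\lambda$ are complete there, and their expansions converge if each energy level is summed as one block. However, by (\ref{growth}) and the uniform boundedness principle, there are normalizable states whose individual expansion terms are unbounded in norm. Expansions in the corrected eigenfunctions (\ref{Psi}) converge for every state and in every order.

Our constants are uniform in the energy, but we have not optimized their dependence on $N$ or on the couplings. It would be interesting to find the best constants in (\ref{main}), and to decide whether a similarly simple function of the $n_\alpha$ makes the transformation exactly unitary.

\end{document}
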